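\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Supercongruences for arbitrary hypergeometric data]{Supercongruences of Rodriguez-Villegas type for arbitrary hypergeometric data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCarthy proved that the truncated hypergeometric series of the quintic threefold is congruent modulo $p^3$ to the $p$-th Fourier coefficient of a weight four newform. We prove such a supercongruence for each of the 47 hypergeometric data over $\Q$ with Hodge vector $(1,1,1,1)$. This yields six supercongruences conjectured by Long and, at ordinary primes, a conjecture of Allen with the cube of the predicted modulus. The underlying congruence between truncated series and character sums is proved in every rank and for arbitrary rational parameters. In particular it applies to the Dwork hypersurfaces of every degree.
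\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
Rodriguez-Villegas \cite{R} compared point counts on hypergeometric families of Calabi-Yau manifolds with truncations of their periods, and was led to 22 conjectural supercongruences. Fourteen of them concern threefolds. Write $(a)_k:=a(a+1)\dotsm(a+k-1)$ and
\begin{equation*}
{_dF_{d-1}}\Biggl[\begin{array}{cccc}\alpha_1,&\alpha_2,&\dotsc,&\alpha_d\\ &\beta_2,&\dotsc,&\beta_d\end{array}\bigg|\;1\Biggr]_m:=\sum_{k=0}^m\frac{(\alpha_1)_k\dotsm(\alpha_d)_k}{k!\,(\beta_2)_k\dotsm(\beta_d)_k}.
\end{equation*}
The fourteen supercongruences read
\begin{equation}\label{RV}
{_4F_3}\Biggl[\begin{array}{cccc}r_1,&1-r_1,&r_2,&1-r_2\\ &1,&1,&1\end{array}\bigg|\;1\Biggr]_{p-1}\equiv c(p)\pmod{p^3},
\end{equation}
where the $c(n)$ are the Fourier coefficients of a newform of weight four. Kilbourn \cite{K} settled the case $(r_1,r_2)=(\frac12,\frac12)$, McCarthy \cite{Mc1} the quintic case $(\frac15,\frac25)$, and Fuselier and McCarthy \cite{FM} the case $(\frac14,\frac12)$. Long, Tu, Yui and Zudilin \cite{LTYZ} then proved all fourteen for $p>5$. Explicit constructions of nine of the newforms are given in \cite{GLRT}.

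Roberts and Rodriguez Villegas \cite{RR1} attribute the exponent $3$ to the Hodge vector of the family, which is $(1,1,1,1)$ and degenerates to $(1,0,0,1)$ at the argument $1$. This can happen when the lower parameters are not all equal to $1$, and Long \cite{L} found six further supercongruences numerically. We state them as Allen does, absorbing a quadratic twist into the newform.

\begin{conj}[Long \cite{L}; see \cite{Al}]\label{conj_Long}
Let $s<r$ be elements of $\{\frac16,\frac14,\frac13,\frac12\}$. There is a newform of weight four, with coefficients $c(n)$, such that for all primes $p\geq7$
\begin{equation*}
p\cdot{_4F_3}\Biggl[\begin{array}{cccc}\frac12,&\frac12,&r,&1-r\\ &1,&1+s,&1-s\end{array}\bigg|\;1\Biggr]_{p-1}\equiv c(p)\pmod{p^3}.
\end{equation*}
\end{conj}

Allen \cite{Al} proved congruences modulo $p^3$ between different truncations of these series. He reduced Conjecture \ref{conj_Long} to a modularity statement, known in three cases by work of Li, Long and Tu \cite{LLT}, together with a conjectural analogue of Dwork's congruences.

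We treat every case with this Hodge vector. Call $(r_1,r_2;s_1,s_2)$ \emph{admissible} if
\begin{equation*}
0\leq s_1\leq s_2<r_1\leq r_2\leq\tfrac12
\end{equation*}
and each of the pairs $(r_1,r_2)$, $(s_1,s_2)$ either has both entries in $\{0,\frac16,\frac14,\frac13,\frac12\}$ or is one of $(\frac15,\frac25)$, $(\frac18,\frac38)$, $(\frac1{10},\frac3{10})$, $(\frac1{12},\frac5{12})$. There are 47 admissible quadruples. Up to interchanging upper and lower parameters, they are all the hypergeometric data over $\Q$ with Hodge vector $(1,1,1,1)$ (see \cite[\S5]{RR2}). Let $e$ be the number of non-zero $s_i$. Then $e=0$, $1$, $2$ in 14, 11, 22 cases respectively. Put
\begin{equation}\label{def_A4}
A_k:=\frac{(r_1)_k(1-r_1)_k(r_2)_k(1-r_2)_k}{(1-s_1)_k(1+s_1)_k(1-s_2)_k(1+s_2)_k}\qquad(k\in\Z),
\end{equation}
where $1/(a)_{-k}:=(a-1)\dotsm(a-k)$ for $k>0$. If $s_1=0$, then $A_k=0$ for $k<0$. Our first result is as follows.

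\begin{theorem}\label{thm_Main}
For each admissible quadruple there is a newform of weight four and trivial character, with coefficients $c(n)\in\Z$, having the following property. If $p\geq5$ is a prime not dividing the denominators of the $r_i$ and $s_i$, then for every integer $m\geq0$
\begin{equation}\label{main}
\frac{p^e}{A_m}\sum_{-r_1p<k<(1-r_1)p}A_{mp+k}\equiv c(p)\pmod{p^3}.
\end{equation}
The exponent is optimal at every such prime: the $m$ for which \eqref{main} holds modulo $p^4$ lie in at most two residue classes modulo $p$.
\end{theorem}

When $e=0$ the terms $A_k$ with $(1-r_1)p<k<p$ are divisible by $p^4$. So the case $e=m=0$ is \eqref{RV}, and it includes the theorem of \cite{Mc1} apart from the direct verifications at $p=2,3$. When $e=1$ we also obtain the usual truncations, at all powers of $p$.

\begin{theorem}\label{thm_Long}
Take one of the eleven admissible quadruples with $s_1=0<s_2$, let $p\geq7$ be prime, and put $F_h:=p^h\sum_{k=0}^{p^h-1}A_k$. Then $F_1\equiv c(p)\pmod{p^3}$, so Conjecture \ref{conj_Long} holds. Moreover
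\begin{equation*}
F_h-c(p)F_{h-1}+p^3F_{h-2}\equiv0\pmod{p^{3h}}\qquad(h\geq2).
\end{equation*}
If $p\nmid c(p)$ and $\lambda$ is the unit root of $X^2-c(p)X+p^3$, then $F_h/F_{h-1}\equiv\lambda\pmod{p^{3h}}$ for all $h\geq1$.
\end{theorem}

Allen \cite{Al} conjectured the last congruence modulo $p^h$ in Long's six cases.

As in \cite{Mc1}, the link between the series and the newform is McCarthy's $p$-adic hypergeometric function \cite{Mc2,Mc3}. Let $p$ be odd and $q=p^h$. Let $\Gamma_p$ be Morita's gamma function and $\langle u\rangle$ the fractional part of $u$, and fix a compatible system of rational powers of $-p$. For $u\in\Q\cap\Z_p$ put
\begin{equation*}
\gamma_q(u):=\prod_{j=0}^{h-1}(-p)^{\langle p^ju\rangle}\,\Gamma_p\bigl(\langle p^ju\rangle\bigr).
\end{equation*}
For $\alpha_1,\dotsc,\alpha_d,\beta_1,\dotsc,\beta_d\in\Q\cap\Z_p$, the value of McCarthy's function at $1$ is
\begin{equation}\label{def_G}
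G_q:=\frac1{1-q}\sum_{j=0}^{q-2}\tau(j),\qquad
\tau(j):=(-1)^{dj}\prod_{i=1}^d\frac{\gamma_q\bigl(\alpha_i-\frac j{q-1}\bigr)\gamma_q\bigl(\frac j{q-1}-\beta_i\bigr)}{\gamma_q(\alpha_i)\,\gamma_q(-\beta_i)}.
\end{equation}
We call the parameters \emph{$q$-stable} if multiplication by $q$ permutes the $\alpha_i$ modulo $\Z$ and permutes the $\beta_i$ modulo $\Z$. In that case set
\begin{equation*}
\delta:=\sum_{i=1}^d(\beta_i-\alpha_i),\qquad
T_q:=\begin{cases}\dfrac{(-1)^{(q-1)\sum\beta_i}\,q^{d-1}}{\prod_i\gamma_q(\alpha_i)\gamma_q(-\beta_i)}&\text{if }\delta\in\Z,\\[9pt] 0&\text{otherwise.}\end{cases}
\end{equation*}
The newform in Theorem \ref{thm_Main} is determined by the exact formula
\begin{equation}\label{exact}
c(p)=p^e(G_p-T_p),
\end{equation}
taken with the upper and lower parameters of \eqref{def_A4}.

The congruence between $G_q-T_q$ and a truncated series needs no restriction on the rank, the field of definition or the interlacing of the parameters. Suppose $\delta>0$, put $M:=\lceil\delta\rceil-1$, and let
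\begin{equation*}
L_j(x):=\prod_{0\leq i<M,\ i\neq j}\frac{x-i}{j-i}\qquad(0\leq j<M).
\end{equation*}
Write $-\alpha_i=\sum_jm_{ij}p^j$ and $1-\beta_i=\sum_jn_{ij}p^j$ with digits in $\{0,\dotsc,p-1\}$, and put
\begin{equation*}
\nu_j:=\min_{0\leq k<p}\bigl(\#\{i:m_{ij}<k\}+\#\{i:n_{ij}>k\}\bigr),\qquad \nu:=\sum_{j=0}^{h-2}\nu_j.
\end{equation*}
Thus $\nu=0$ if $q=p$ or if all $\beta_i=1$.

\begin{theorem}\label{thm_General}
Let $\alpha_i\in(0,1)$ and $\beta_i\in[1,2)$ be $q$-stable, let $z$ be the number of $\beta_i$ equal to $1$, and put $A_k:=\prod_i(\alpha_i)_k/(\beta_i)_k$. If the odd prime $p$ exceeds both $\lfloor\delta\rfloor+1$ and the denominator of $\delta$, then
\begin{equation*}
\sum_{k=0}^{Mq-1}L_{\lfloor k/q\rfloor}(k)\,\frac{A_k}{A_{\lfloor k/q\rfloor}}\equiv G_q-T_q+\frac{q^z}{1-q}\pmod{p^{\lfloor\delta\rfloor+1+\nu}\,q^{z-d}\,\Z_p}.
\end{equation*}
\end{theorem}

Any two disjoint multisets of size $d$ in $\Q/\Z$ have representatives of this kind, possibly after the substitution $(\alpha,\beta)\mapsto(-\beta,-\alpha)$, which does not change $G_q$. When $q=p$ and $\delta\in\Z$ the modulus is $p^2T_p$. We single out two cases, each of which contains the quintic.

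\begin{cor}\label{cor_Saal}
Let $p\geq5$, let $\alpha_1,\dotsc,\alpha_d\in(0,1)$ be $p$-stable with sum $d-2$, and let all $\beta_i=1$. Then
\begin{equation*}
G_p\equiv{_dF_{d-1}}\Biggl[\begin{array}{cccc}\alpha_1,&\alpha_2,&\dotsc,&\alpha_d\\ &1,&\dotsc,&1\end{array}\bigg|\;1\Biggr]_{p-1}+p\prod_{i=1}^d\Gamma_p(1-\alpha_i)\pmod{p^3}.
\end{equation*}
\end{cor}

Congruences of this shape modulo $p^2$ go back to Mortenson \cite{Mo}, and self-dual cases with $d=4$ were proved modulo $p^3$ in \cite{Mc2}. The second case belongs to the Dwork hypersurface $x_1^n+\dotsb+x_n^n=nx_1\dotsm x_n$, where we take $n$ odd for simplicity.

\begin{cor}\label{cor_Dwork}
Let $n=2M+3\geq5$, let $\alpha_i=i/n$ and $\beta_i=1$ for $1\leq i<n$, and let $A_k=(nk)!/(k!^n\,n^{nk})$. If $p>M+2$ is a prime not dividing $n$, then $T_p=\pm p^M$ and
\begin{equation*}
\sum_{k=0}^{Mp-1}L_{\lfloor k/p\rfloor}(k)\,\frac{A_k}{A_{\lfloor k/p\rfloor}}\equiv G_p-T_p\pmod{p^{M+2}}.
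\end{equation*}
\end{cor}

For $n=7$ the left side is $\sum_{k=0}^{p-1}(1-k)A_k+\frac{7^6}{720}\sum_{k=p}^{2p-1}kA_k$ and the modulus is $p^4$.

Our method is to compute the trace of one operator in two ways, following the idea of Dwork's trace formula \cite{Dw}. Its fixed points give $G_q$, and its matrix gives the truncated sums. The extra powers of $p$ come from two lemmas on rational functions, which generalize the residue sums used in \cite{LTYZ}. Section 2 collects facts on the $p$-adic gamma function and develops the operator. Section 3 contains the proofs of the results above, and Section 4 describes their limits.

\section{Preliminaries}
Throughout, $p$ is an odd prime, and $[S]$ is $1$ or $0$ according as the statement $S$ is true or false.

\subsection{Gauss sums and the $p$-adic gamma function}
The function $\Gamma_p:\Z_p\to\Z_p^*$ is continuous, $\Gamma_p(0)=1$, and $\Gamma_p(u+1)/\Gamma_p(u)$ is $-u$ if $u$ is a unit and $-1$ otherwise. If $u\equiv-m\pmod p$ with $0\leq m<p$, then
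\begin{equation}\label{refl}
\Gamma_p(u)\Gamma_p(1-u)=(-1)^{m+1}.
\end{equation}
For $u\notin\Z$ the digit $m$ belonging to $\langle p^ju\rangle$ is $p\langle p^{j-1}u\rangle-\langle p^ju\rangle$. Summing these digits modulo $2$ shows that, for a multiset $\mathcal C$ permuted modulo $\Z$ by $q$,
\begin{equation}\label{refl2}
\prod_{u\in\mathcal C}\gamma_q(u)\gamma_q(-u)=(-1)^{(q-1)\sum u}\,q^{\#\{u\in\mathcal C\,:\,u\notin\Z\}}.
\end{equation}
Let $\omega$ be the Teichm\"uller character of $\F_q^*$ and $g(\chi)$ the Gauss sum, for the additive character matching our choice of $(-p)^{1/(p-1)}$. Suppose $(q-1)u\in\Z$ and put $\chi=\omega^{-(q-1)u}$. The Gross--Koblitz formula and the product formula for $\Gamma_p$ \cite{GK} state that, for $a\geq1$ prime to $p$,
\begin{equation}\label{GK}
\gamma_q(u)=-g(\chi),\qquad\prod_{i=0}^{a-1}\frac{\gamma_q(u+i/a)}{\gamma_q(i/a)}=-g(\chi^a)\,\overline\chi(a^a).
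\end{equation}

\subsection{An operator on power series}
Let $\cB$ be the ring of power series in $x$ over $\Z_p$ whose coefficients tend to $0$, and let $\cP_n\subset\cB$ consist of the polynomials of degree less than $n$. Put $y=px$ and $\Lambda:=\Z_p[[y]]$. This is a compact subring of $\cB$.

\begin{lemma}\label{lem_Gamma}
For $u,v\in\Z_p$ the function $\Gamma_p(px+u)/\Gamma_p(px+v)$ is given by an element of $\Lambda$ which depends continuously on $(u,v)$. Modulo the ideal $(p,y^{p-1})$ it depends only on $u$ and $v$ modulo $p$.
\end{lemma}
\begin{proof}
For integers $u\geq v$ the function is $(-1)^{u-v}\prod(y+j)$, taken over $v\leq j<u$ with $p\nmid j$. This is a unit of $\Lambda$, so the function lies in $\Lambda$ for all integers $u,v$. Adding $p$ to $u$ multiplies it by a factor congruent to $1-y^{p-1}$ modulo $p$. The compact set $\Lambda$ embeds as a closed subset of the continuous functions on $\Z_p$, so the lemma follows from the density of $\Z$ in $\Z_p$.
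\end{proof}

For the moment let $\alpha_i$ and $b_i:=\beta_i-1$ be arbitrary elements of $\Z_p$. Put
\begin{equation*}
P(x):=\prod_{i=1}^d(x+\alpha_i),\qquad Q(x):=\prod_{i=1}^d(x+b_i),
\end{equation*}
so that $Q(k+1)A_{k+1}=P(k)A_k$. Write $\alpha_i=p\alpha_i^*-m_i$ and $b_i=pb_i^*-n_i$ with $\alpha_i^*,b_i^*\in\Z_p$ and $0\leq m_i,n_i<p$. A star on any other symbol means that it is formed with the parameters $\alpha_i^*,b_i^*$. Note that
\begin{equation}\label{digits}
\sum_{i=1}^d(n_i-m_i-1)=p\delta^*-\delta-pd.
\end{equation}
For $0\leq k<p$ define
\begin{equation}\label{def_K}
K_k(x):=\prod_{i=1}^d\frac{\Gamma_p(px+k+\alpha_i)}{\Gamma_p(px+k+b_i+1)}\,(px+p\alpha_i^*)^{[k>m_i]}(px+pb_i^*)^{[k<n_i]}\in\Lambda,
\end{equation}
and define $U:\cB\to\Lambda$ by
\begin{equation*}
(U\varphi)(x):=\sum_{k=0}^{p-1}K_k(x)\,\varphi(px+k).
\end{equation*}

\begin{lemma}\label{lem_K}
If the parameters are integers and $R(x)$ is the rational function $\prod_i\Gamma(x+\alpha_i)/\Gamma(x+b_i+1)$, then
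\begin{equation}\label{KR}
K_k(x)R^*(x)=(-1)^\delta p^{\delta^*}R(px+k).
\end{equation}
For arbitrary parameters, and $0\leq k\leq p-2$,
\begin{equation}\label{rec}
\begin{aligned}
K_{k+1}(x)\,Q(px+k+1)&=K_k(x)\,P(px+k),\\
K_0(x+1)\,Q(px+p)\,P^*(x)&=K_{p-1}(x)\,P(px+p-1)\,Q^*(x+1).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
For integers $u,v$, separating the factors $px+j$ with $p\mid j$ gives
\begin{equation*}
\frac{\Gamma(px+u)}{\Gamma(px+v)}=(-1)^{u-v}\frac{\Gamma_p(px+u)}{\Gamma_p(px+v)}\,p^{\lceil u/p\rceil-\lceil v/p\rceil}\,\frac{\Gamma(x+\lceil u/p\rceil)}{\Gamma(x+\lceil v/p\rceil)}.
\end{equation*}
For $u=k+\alpha_i$ and $v=k+b_i+1$ we have $\lceil u/p\rceil=\alpha_i^*+[k>m_i]$ and $\lceil v/p\rceil=b_i^*+1-[k<n_i]$. This proves \eqref{KR}. Since $Q(x+1)R(x+1)=P(x)R(x)$, we get \eqref{rec} for integer parameters, and then in general by continuity.
\end{proof}

As $U\cB\subset\Lambda$, the coefficient of $x^n$ in $U\varphi$ is always divisible by $p^n$. The next two lemmas improve on this.

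\begin{lemma}\label{lem_Gain}
Let the parameters be rational. If $0\leq n\leq p-2$, $i\geq0$ and $i+1-\delta<p(n+1-\delta^*)$, then the coefficient of $x^n$ in $Ux^i$ is divisible by $p^{n+1}$.
\end{lemma}
\begin{proof}
We must show that the coefficient of $y^n$ vanishes modulo $p$. By Lemma \ref{lem_Gamma}, $K_k$ is unchanged modulo $(p,y^{p-1})$ if the parameters $\alpha_i,b_i$ are replaced by $-m_i,-n_i$. Let $R_0$ be the rational function attached to these integers. By \eqref{KR},
\begin{equation*}
Ux^i\equiv\pm y^d\,\Psi(y)\pmod{(p,y^{p-1})},\qquad\Psi(y):=\sum_{k\in\F_p}(y+k)^iR_0(y+k)\in\F_p(y).
\end{equation*}
The finite poles of $\Psi$ lie in $\F_p$ and have order at most $d$, and $\Psi(y+1)=\Psi(y)$. Hence $(y^p-y)^d\Psi(y)=H(y^p-y)$ for some polynomial $H$.

The power sums $\sum_{k\in\F_p}k^j$ vanish for $0\leq j<p-1$. Expanding at infinity, we get $\deg\Psi\leq i+\deg R_0-(p-1)$. The degree of $R_0$ is given by \eqref{digits}, so
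\begin{equation*}
p\deg H\leq p\delta^*-\delta+i-p+1<pn.
\end{equation*}
Thus $y^d\Psi(y)$ is congruent modulo $y^{p-1}$ to $\pm H(-y)$, which has degree less than $n$.
\end{proof}

Suppose that $\delta\in\Z$. The equation $Q(x+1)\mathcal A(x+1)=P(x)\mathcal A(x)$ has a unique formal solution $\mathcal A(x)=x^{-\delta}(1+\rho_1x^{-1}+\dotsb)$, because it expresses $j\rho_j$ in terms of the earlier coefficients. The $\rho_j$ are polynomials in the parameters. For integer parameters $\mathcal A$ is the expansion of $R$ at infinity and $\rho_j\in\Z$. Integer parameters are dense among those with a given $\delta$, so $\rho_j\in\Z_p$ in general. We may therefore define
\begin{equation*}
\Res:\cB\to\Z_p,\qquad\Res\varphi:=\text{the coefficient of $x^{-1}$ in }\mathcal A\varphi.
\end{equation*}
We have $\Res x^i=0$ for $i<\delta-1$, and $\Res x^{\delta-1}=1$ if $\delta\geq1$.

\begin{lemma}\label{lem_Res}
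If $\delta,\delta^*\in\Z$, then $\Res^*(U\varphi)=(-1)^\delta p^{\delta^*-1}\Res\varphi$ for all $\varphi\in\cB$.
\end{lemma}
\begin{proof}
We may assume that $\varphi$ is a polynomial. Fix $m_i$, $n_i$ and $\delta^*$, and let the $\alpha_i^*,b_i^*$ vary. Both sides are continuous, so we may also assume that the parameters are integers. Then, for $\psi\in\cB$, $\Res^*\psi$ is the sum of the residues of $R^*\psi$ at the points of $\Z_p$. This holds for polynomials by the residue theorem, and for all $\psi$ by continuity. By \eqref{KR}, the $k$-th term of $U\varphi$ contributes $(-1)^\delta p^{\delta^*-1}$ times the sum of the residues of $R\varphi$ in $k+p\Z_p$. Now sum over $k$.
\end{proof}

\subsection{Two computations of a trace}
In this subsection $\alpha_i\in(0,1]$ and $b_i\in[0,1)$ are rational and $q$-stable, with $q=p^h$. Let $z$ be the number of $b_i$ equal to $0$ and $z'$ the number of $\alpha_i$ equal to $1$. We assume $zz'=0$.

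The star operation preserves these intervals. Let $\alpha_i^{(j)}$, $b_i^{(j)}$, $\delta_j$, $K^{(j)}_k$, $U_j$ be the result of applying it $j$ times. The digits at step $j$ are the $m_{ij},n_{ij}$ of Section 1, and after $h$ steps the parameters return up to order. Put $\bU:=U_{h-1}\dotsm U_0$. Then
\begin{equation*}
(\bU\varphi)(x)=\sum_{J=0}^{q-1}\bK_J(x)\,\varphi(qx+J),\qquad\bK_J(x)=\prod_{j=0}^{h-1}K^{(j)}_{k_j}(x_{j+1}),
\end{equation*}
where $J=\sum k_jp^j$, $x_h=x$ and $x_j=px_{j+1}+k_j$. From \eqref{rec} we obtain, by induction,
\begin{equation}\label{KA}
\bK_J(m)=\bK_0(0)\,A_{qm+J}/A_m\qquad(m=0,1,2,\dotsc).
\end{equation}
The operator $\bU$ is completely continuous on the Banach space $\cB[1/p]$, so it has a trace in the sense of Serre \cite{Se}. Define
\begin{equation*}
C:=(-1)^{(q-1)\sum b_i}\,(-p)^{\delta_0+\dotsb+\delta_{h-1}}\,q^{-d}\prod_{i=1}^d\gamma_q(\alpha_i)\gamma_q(-b_i).
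\end{equation*}
Its valuation is $h(d-z-z')$.

\begin{prop}\label{prop_Trace}
The value $\bK_J\bigl(\frac{-J}{q-1}\bigr)$ equals $C\tau(J)$ if $0<J<q-1$. It equals $q^{z'}C$ if $J=0$, and $q^zC$ if $J=q-1$. Consequently
\begin{equation*}
\Tr\bU=C\,G_q+\frac{q^z\,\bK_0(0)}{1-q}.
\end{equation*}
\end{prop}
\begin{proof}
Let $u,u'\in(-1,1)$ be $p$-integral rationals such that $c:=u-pu'$ is an integer with $|c|<p$. We claim that
\begin{equation}\label{step}
\Gamma_p(u)\,(pu')^{[c>0]}\,(-u)^{[u<0]}=\Gamma_p(\langle u\rangle)\,(pu')^{[u'<0]}.
\end{equation}
If $c\neq0$, then $u$ is a unit and $[c>0]=[u'<0]$. If $c=0$, then $u=pu'$ and $\Gamma_p(u+1)=-\Gamma_p(u)$. In both cases \eqref{step} follows from the functional equation.

Take $x=-J/(q-1)$, so that $x_0=x_h=x$ and all $x_j\in[-1,0]$. By \eqref{refl},
\begin{equation*}
\bK_J(x)=(-1)^{dJ+hd+(q-1)\sum b_i}\prod\Gamma_p(u)\,(pu')^{[c>0]},
\end{equation*}
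where $(u,u',c)$ runs, for $1\leq i\leq d$ and $0\leq j<h$, through the triples
\begin{gather*}
\bigl(x_j+\alpha_i^{(j)},\ x_{j+1}+\alpha_i^{(j+1)},\ k_j-m_{ij}\bigr),\\
\bigl(-x_j-b_i^{(j)},\ -x_{j+1}-b_i^{(j+1)},\ n_{ij}-k_j\bigr).
\end{gather*}
The $u$ and the $u'$ form the same multiset. Modulo $\Z$ it consists of the numbers $p^j(x+\alpha_i)$ and $-p^j(x+b_i)$ with $0\leq j<h$, and its sum is $\sum_j(d-\delta_j)$.

All the $u$ lie in $(-1,1]$. If none equals $1$, then multiplying the identities \eqref{step} gives
\begin{equation*}
\prod\Gamma_p(u)\,(pu')^{[c>0]}=\prod\Gamma_p(\langle u\rangle)\,(-p)^{\langle u\rangle-u},
\end{equation*}
and so $\bK_J(x)=C\tau(J)$. The value $u=1$ occurs only for $J=0$, where it occurs $hz'$ times, and for $J=q-1$, where it occurs $hz$ times. Then $u'=1$, and the factor on the left is $-1$ while that on the right is $-1/p$. This proves the first assertion.

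The operator $\varphi\mapsto\bK_J(x)\varphi(qx+J)$ is triangular in the basis of powers of $x+\frac J{q-1}$, so its trace is $\bK_J\bigl(\frac{-J}{q-1}\bigr)/(1-q)$. Sum over $J$ and use $q^z+q^{z'}=1+q^{z+z'}$.
\end{proof}

\begin{prop}\label{prop_Block}
Suppose that $p$ exceeds $\lfloor\delta\rfloor+1$ and the denominator of $\delta$, and put $\eta:=\lfloor\delta\rfloor+1+\nu$. Then $\bU\cP_M\subset\cP_M+p^\eta\cB$. The trace of the induced endomorphism of $\cP_M/p^\eta\cP_M$ is congruent to $\Tr\bU-C\,T_q$.
\end{prop}
\begin{proof}
Put $n=\lfloor\delta\rfloor$ and write $\bU x^i=\sum_ju_{ji}x^j$. By \eqref{def_K}, $U_j\cB\subset p^{\nu_j}\cB\cap\Lambda$. Hence $\bU x^i=p^\nu U_{h-1}\psi_i$ with $\psi_i\in\cB$, and $p^\eta\mid u_{ji}$ whenever $j>n$.

Let $i\leq n$. We claim that $\psi_i$ has degree at most $\delta_{h-1}$ modulo $p$. If $h=1$, then $\psi_i=x^i$. If $h\geq2$, then $\psi_i\in p^{-\nu_{h-2}}\Lambda$, so the degree is at most $\nu_{h-2}$. Bounding the minimum in the definition of $\nu_{h-2}$ by the mean and using \eqref{digits}, we find $\nu_{h-2}\leq\delta_{h-1}-\delta_{h-2}/p$. This proves the claim. Since $p(n+1-\delta)>1$, Lemma \ref{lem_Gain} applied to $U_{h-1}$ now gives $p^\eta\mid u_{ni}$.

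Therefore $\bU$ preserves $\cP_n$ modulo $p^\eta$, and $\Tr\bU\equiv\sum_{i<n}u_{ii}$. If $\delta\notin\Z$, then $M=n$ and we are done.

If $\delta\in\Z$, then all $\delta_j$ are integers and $M=n-1$. Lemma \ref{lem_Res} gives
\begin{equation*}
\Res\circ\,\bU=(-p)^{\delta_0+\dotsb+\delta_{h-1}}q^{-1}\Res=C\,T_q\Res.
\end{equation*}
For $i\leq M$ it follows that $u_{Mi}\equiv\Res(\bU x^i)=C\,T_q\,[i=M]\pmod{p^\eta}$, as required.
\end{proof}

\section{Proofs}
\begin{proof}[Proof of Theorem \ref{thm_General} and its corollaries]
The polynomials $L_j$ form a basis of $\cP_M$, and evaluation at $0,\dotsc,M-1$ gives the dual basis. So the trace in Proposition \ref{prop_Block} is $\sum_j(\bU L_j)(j)$. Here $z'=0$ and $\bK_0(0)=C$. By \eqref{KA} and Proposition \ref{prop_Trace},
\begin{equation*}
C\sum_{j=0}^{M-1}\sum_{J=0}^{q-1}L_j(qj+J)\frac{A_{qj+J}}{A_j}\equiv C\Bigl(G_q+\frac{q^z}{1-q}-T_q\Bigr)\pmod{p^\eta}.
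\end{equation*}
Dividing by $C$, which has valuation $h(d-z)$, proves the theorem. The corollaries are the cases $\delta=2$ and $\delta=M+1$, with $q=p$ and $z=d$. The values of $T_p$ follow from \eqref{refl}.
\end{proof}

From now on we fix an admissible quadruple, with least common denominator $N$, and a prime $p\geq5$ not dividing $N$. The symbols $P$, $Q$, $A_k$, $G_q$, $T_q$ refer to
\begin{equation*}
(\alpha_i)=(r_1,r_2,1-r_2,1-r_1),\qquad(b_i)=(-s_2,-s_1,s_1,s_2),
\end{equation*}
for which $\delta=2$. We first translate these parameters into the range of Section 2.3.

Let $(\alpha_i')$ and $(b_i')$ be the rearrangements for which $\hat m_i:=p\alpha_i'-\alpha_i$ and $\hat n_i:=pb_i'-b_i$ are integers. Put $k_0:=\lceil-r_1p\rceil$ and $t:=k_0/(p-1)$. The largest $\hat m_i$ is $\lfloor(1-r_1)p\rfloor=k_0+p-1$. Every difference $\alpha_i-b_j$ lies in $(0,1)$, so $0\leq\hat m_i-\hat n_j\leq p-1$. Hence all $\hat m_i$ and $\hat n_i$ lie in $[k_0,k_0+p-1]$.

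It follows that the star operation sends $\alpha_i-t$ to $\alpha_i'-t$ and $b_i-t$ to $b_i'-t$, with digits $\hat m_i-k_0$ and $\hat n_i-k_0$. A finite set of rationals permuted by this operation lies in $[0,1]$, as one sees from its largest and smallest elements. Thus $0\leq b_j-t<\alpha_i-t\leq1$, and Section 2.3 applies to the translated parameters for every power of $p$. Let $K_k$ and $z$ refer to them.

By \eqref{refl}, $\prod_i\gamma_p(\alpha_i)\gamma_p(-b_i)=\varepsilon p^{e+2}$ with $\varepsilon=\pm1$. Hence $p^eT_p=\varepsilon p$. We undo the translation and absorb the sign by setting
\begin{equation*}
W_k(x):=\varepsilon K_{k-k_0}(x+t),\qquad(V\varphi)(x):=\sum_{k=k_0}^{k_0+p-1}W_k(x)\,\varphi(px+k).
\end{equation*}
The operator $V$ is conjugate to $\varepsilon U$ under $x\mapsto x+t$, which preserves $\cB$, $\Lambda$ and $\cP_n$. Proposition \ref{prop_Trace} with $q=p$ and $J=-k_0$ gives $W_0(0)=p^e$. Then \eqref{rec} gives
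\begin{equation}\label{WA}
W_k(m)=p^eA_{mp+k}/A_m\qquad(m=0,1,2,\dotsc).
\end{equation}
The translation shifts the index in \eqref{def_G} by the integer $(q-1)t$. So Proposition \ref{prop_Trace} also gives, for $q=p^h$,
\begin{equation}\label{TrV}
\Tr V^h=q^eG_q+\frac{\theta^h}{1-q},\qquad\theta:=p^zW_{k_0}(-t)\in p^4\Z_p.
\end{equation}
Proposition \ref{prop_Block}, with $q=p$ and $M=1$, now yields
\begin{equation}\label{V1}
V1\equiv c_p\pmod{p^3\cB},\qquad c_p:=p^e(G_p-T_p).
\end{equation}

To identify $c_p$ we reduce $V$ to a matrix. Let $\Delta\varphi(x):=P(x)\varphi(x+1)-Q(x)\varphi(x)$. Then $\Delta x^j=(j+2)x^{j+3}+\dotsb$. So every $\varphi\in\Q_p[x]$ can be written uniquely as
\begin{equation}\label{split}
\varphi=\pi\varphi+\Delta\sigma\varphi,\qquad\deg\pi\varphi\leq2,
\end{equation}
with $\sigma\varphi\in\Q_p[x]$. For $n\geq3$ both $\pi x^n$ and $\sigma x^n$ lie in $\frac1{(n-1)!}\Z_p[x]$. The valuation of $p^n/(n-1)!$ is $3$ for $n=3$, is at least $4$ for $n\geq4$, and tends to infinity. Hence $\pi$ and $\sigma$ extend to continuous maps
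\begin{equation*}
\pi:\Lambda\to\cP_3,\qquad\sigma:\Lambda\to p^3\cB.
\end{equation*}
By continuity \eqref{split}, $\pi\Delta=0$ and $\sigma\Delta=1$ hold on $\Lambda[1/p]$. Let $\Phi$ be the restriction of $\pi V$ to $\cP_3$.

\begin{lemma}\label{lem_Phi}
There is a $\Phi$-stable direct summand $\mathcal K$ of $\cP_3$, of rank two and containing $1$, such that the eigenvalues $\lambda_1,\lambda_2$ of $\Phi$ on $\mathcal K$ satisfy
\begin{equation*}
q^eG_q=\lambda_1^h+\lambda_2^h+(\varepsilon p)^h\qquad(q=p^h,\ h\geq1).
\end{equation*}
In particular $\lambda_1+\lambda_2=c_p$.
\end{lemma}
\begin{proof}
Put $E(x):=W_{k_0}(x)Q(px+k_0)/Q(x)$. The factor $p(x+b_i')$ occurs in $W_{k_0}$ if $\hat n_i>k_0$, and in $Q(px+k_0)$ if $\hat n_i=k_0$. So $E\in\Lambda$. Also $E(-t)=\theta$, because $Q$ vanishes to order $z$ at $-t$, the fixed point of $x\mapsto px+k_0$.

Let $(V_0\varphi)(x):=E(x)\varphi(px+k_0)$. By \eqref{rec} the sum defining $V\Delta\varphi$ telescopes, and $V\Delta=\Delta V_0$. Hence $\pi V=\Phi\pi$ on $\Lambda[1/p]$. The operator $\sigma V^h$ is completely continuous, so
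\begin{equation*}
\Tr V^h=\Tr(\pi V^h)+\Tr(\sigma V^h\Delta)=\Tr\Phi^h+\Tr V_0^h=\Tr\Phi^h+\frac{\theta^h}{1-q}.
\end{equation*}
Comparing with \eqref{TrV} gives $\Tr\Phi^h=q^eG_q$.

The coefficient of $x^{-1}$ in a Laurent series in $1/x$ is invariant under translation. Therefore $\Res\circ\,\Delta=0$, and Lemma \ref{lem_Res} gives $\Res\circ\,\Phi=\varepsilon p\Res$. As $\Res1=0$ and $\Res x=1$, we can take for $\mathcal K$ the kernel of $\Res$ on $\cP_3$.
\end{proof}

The next proof follows the usual route to the modularity of rigid Calabi-Yau threefolds \cite{GY,LTYZ}, using the varieties and point counts of Beukers, Cohen and Mellit \cite{BCM}.

\begin{prop}\label{prop_Mod}
There is a newform of weight four and trivial character, with coefficients $c(n)\in\Z$, such that for every prime $p\geq5$ not dividing $N$
\begin{equation*}
(X-\lambda_1)(X-\lambda_2)=X^2-c(p)X+p^3.
\end{equation*}
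In particular \eqref{exact} holds.
\end{prop}
\begin{proof}
Write
\begin{equation*}
\prod_{i=1}^4\frac{X-\exp(2\pi\sqrt{-1}\,\alpha_i)}{X-\exp(2\pi\sqrt{-1}\,b_i)}=\frac{\prod_{a_i>0}(X^{a_i}-1)}{\prod_{a_i<0}(X^{-a_i}-1)},
\end{equation*}
with non-zero integers $a_1,\dotsc,a_l$, no two of which sum to zero. They divide $N$ and have sum $0$. Their greatest common divisor is $1$, since the $\alpha_i$ and the $b_i$ lie on disjoint arcs of $\mathbb R/\Z$. Let $\mathcal C\subset\Q/\Z$ be the multiset of exponents of the roots which cancel on the right. Let $\mu(j)$ be the multiplicity of $j/(q-1)$ in $\mathcal C$. Then $l=2\mu(0)+4-2e$, so $w:=l-3$ is odd. For $\xi\neq0$ consider the $w$-dimensional variety
\begin{equation*}
X_\xi:\quad\sum_iy_i=0,\qquad\prod_i(y_i/a_i)^{a_i}=\xi
\end{equation*}
in the torus of $\mathbb P^{l-1}$.

We first count the points of $X_1$. Put $S_j:=\prod_ig(\omega^{ja_i})\,\omega^{-j}(a_i^{a_i})$. Orthogonality of characters gives
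\begin{equation*}
\#X_1(\F_q)=\frac{(q-1)^{w+1}}q+\frac1{q(q-1)}\sum_{j=0}^{q-2}S_j.
\end{equation*}
Adjoin $\mathcal C$ to both sets of parameters in \eqref{def_G}, and apply \eqref{GK} and \eqref{refl2}. This gives $\tau(j)=q^{\mu(j)-\mu(0)}S_j$, as in \cite[Thm.~1.3]{BCM}. In particular $G_q$ is algebraic and Galois invariant, hence rational. Only boundedly many $j$ have $\mu(j)>0$. For these at least $2\mu(j)$ of the characters $\omega^{ja_i}$ are trivial, so $|S_j|\leq q^{l/2-\mu(j)}$. By Lemma \ref{lem_Phi}, as $h\to\infty$,
\begin{equation}\label{count}
\#X_1(\F_q)=\frac{(q-1)^{w+1}}q-q^{(w-3)/2}\bigl(\lambda_1^h+\lambda_2^h\bigr)+O\bigl(q^{(w-1)/2}\bigr).
\end{equation}

We next use the following facts from \cite[\S\S3--5]{RR2}; for the Hodge numbers see also \cite{Fe}. The variety $X_\xi$ is a hypersurface in a torus, defined by $l$ monomials whose exponents affinely span $\Z^{w+1}$, with $(a_i)$ generating their affine relations. It is smooth except for one ordinary double point when $\xi=1$. For $\xi\neq1$ the top graded piece $\mathrm{Gr}^W_wH^w_c(X_\xi)$ has Hodge vector $(1,1,1,1)$ up to Tate twist. In addition, for $\xi\neq1$ and $i\neq w$ the group $H^i_c(X_\xi)$ is of Tate type, by the Lefschetz theorem of \cite{DK}.

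Modulo a prime not dividing $N$, the exponents on a proper face of the Newton polytope remain affinely independent. So, over $\Z[1/2N]$, the closure of every $X_\xi$ in a suitable smooth projective toric variety is smooth along the boundary and transverse to it. The double point of $X_1$ is its only singularity and remains ordinary, since its quadratic form is $\sum a_iv_i^2$ on $\{\sum a_iv_i=0\}/\langle(1,\dotsc,1)\rangle$. Blowing it up gives a smooth compactification of the smooth locus whose boundary has relative normal crossings. Hence for $\ell\neq p$ the $\ell$-adic groups $H^i_c(X_1)$ are unramified at $p$ and compute $\#X_1(\F_q)$.

The double point has one-dimensional vanishing cohomology, necessarily of even weight. By the vanishing cycle sequence of mixed Hodge structures \cite{PS}, $H_c^i(X_1)$ and the limit of $H_c^i(X_\xi)$ as $\xi\to1$ have the same graded pieces of odd weight. So the weight $w$ occurs only for $i=w$. Put $H:=\mathrm{Gr}^W_wH^w_c(X_1)$. Compare the terms of absolute value $q^{w/2}$ in \eqref{count} and in the Lefschetz trace formula. This shows that the Frobenius eigenvalues on $H$ form a submultiset of $\{p^{(w-3)/2}\lambda_1,\,p^{(w-3)/2}\lambda_2\}$. In particular $\dim H\leq2$.

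By the Picard--Lefschetz formula the monodromy at $\xi=1$ is unipotent, with logarithm of rank at most one. It is non-trivial on $\mathrm{Gr}^W_wH^w_c(X_\xi)$, as otherwise $\dim H\geq4$. So it is trivial on the lower graded pieces, and these contribute nothing to $H$. In the limit the top piece has graded parts of weights $w-1,w,w+1$ and dimensions $1,2,1$. The outer two are of Tate type and account for the two middle Hodge numbers. Thus the Tate twist $H(\frac{w-3}2)$ has Hodge types $(3,0)$ and $(0,3)$, and its Frobenius eigenvalues at $p$ are $\lambda_1,\lambda_2$.

The $\ell$-adic realization of this twist is de Rham, with Hodge--Tate weights $0$ and $3$. It is odd, because complex conjugation interchanges the two Hodge types. It is absolutely irreducible, because a de Rham character of $\mathrm{Gal}(\overline\Q/\Q)$ has even weight. For $\ell\geq5$, every odd, irreducible, finitely ramified two-dimensional representation which is de Rham with distinct Hodge--Tate weights comes from a cuspidal eigenform up to twist. This case of the Fontaine--Mazur conjecture was completed by Pan \cite{P}, after work of Kisin, Emerton, Khare--Wintenberger and others.

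We obtain a newform of weight four, independent of $\ell$ by strong multiplicity one. Choosing $\ell\neq p$, we see from \cite{Ca} that its level is prime to $p$, and its Hecke polynomial at $p$ has roots $\lambda_1,\lambda_2$. Its coefficients are rational, since the $c_p$ are. A newform with real coefficients and non-trivial character has complex multiplication by that character, which is then odd \cite{Ri}. As the weight is even, the character is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
By \eqref{WA} the left side of \eqref{main} is $(V1)(m)$. So \eqref{main} follows from \eqref{V1} and Proposition \ref{prop_Mod}.

By Lemma \ref{lem_Gain} with $n=3$, the coefficient of $x^3$ in $V1$ is divisible by $p^4$. Hence $\sigma V1\in p^4\cB$, and $V1$ is congruent modulo $p^4$ to the polynomial $\Phi1$, which has degree at most two. Suppose that \eqref{main} holds modulo $p^4$ for three values of $m$ which are distinct modulo $p$. Then $\Phi1\equiv c(p)\pmod{p^4}$. In a basis of $\mathcal K$ beginning with $1$, the first column of $\Phi$ is then congruent to $(c(p),0)$. The trace is $c(p)$, so the whole second row vanishes modulo $p^4$. This is impossible, because the determinant is $p^3$.
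\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Long}]
Here $e=1$, $s:=s_2\in\{\frac16,\frac14,\frac13\}$ and $Q(x)=x^2(x^2-s^2)$. We have $\hat n_i=0$ when $b_i'=0$, and $\hat n_i>0$ when $b_i'=s$. So \eqref{def_K} shows that
\begin{equation}\label{Wdiv}
W_0\in p(x+s)\cB,\qquad W_k\in p^3x^2(x+s)\cB\quad(k_0\leq k<0).
\end{equation}
Put $B_m:=(m+s)A_m$. As $p\geq7$, $B_1=P(0)/(1-s)$ lies in $\Z_p$. By \eqref{WA} and \eqref{Wdiv}, $B_{mp}\in B_m\Z_p$. Hence $B_{p^h}\in\Z_p$ for all $h\geq0$.

For $\varphi\in\cB$ let $I_h(\varphi):=p^h\sum_{k=0}^{p^h-1}A_k\varphi(k)$, so that $F_h=I_h(1)$. Since $A_k=0$ for $k<0$, \eqref{WA} and \eqref{Wdiv} give
\begin{equation*}
I_{h+1}(\varphi)-I_h(V\varphi)=p^hA_{p^h}\sum_{k_0\leq k<0}W_k(p^h)\,\varphi(p^{h+1}+k)\in p^{3h+3}\Z_p.
\end{equation*}
Telescoping gives $I_h(\Delta\varphi)=p^hA_{p^h}Q(p^h)\varphi(p^h)\in p^{3h}\Z_p$. For $\varphi\in\cP_3$ we have $V\varphi=\Phi\varphi+\Delta\sigma V\varphi$ with $\sigma V\varphi\in p^3\cB$. Therefore
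\begin{equation}\label{Ih}
I_{h+1}(\varphi)\equiv I_h(\Phi\varphi)\pmod{p^{3h+3}}\qquad(\varphi\in\cP_3).
\end{equation}
By \eqref{V1}, $\psi:=\Phi1-c(p)$ lies in $p^3\cP_3$. The case $h=0$ of \eqref{Ih} thus gives $F_1\equiv c(p)\pmod{p^3}$. By Proposition \ref{prop_Mod} and the Cayley--Hamilton theorem on $\mathcal K$, $\Phi\psi=-p^3$. Applying \eqref{Ih} to $1$ and to $\psi/p^3$, we get
\begin{equation*}
F_{h+2}-c(p)F_{h+1}\equiv I_{h+1}(\psi)\equiv I_h(\Phi\psi)=-p^3F_h\pmod{p^{3h+6}}.
\end{equation*}

Finally let $p\nmid c(p)$ and put $D_h:=F_h-\lambda F_{h-1}$. Then $p^3\mid D_1$, and $D_h\equiv(p^3/\lambda)D_{h-1}\pmod{p^{3h}}$ for $h\geq2$. By induction $p^{3h}\mid D_h$. In particular every $F_h$ is a unit, and the last assertion follows.
\end{proof}

\section{Remarks}
In Theorem \ref{thm_General} the modulus cannot in general be raised, and the condition $p>\lfloor\delta\rfloor+1$ cannot be dropped. Take $d=6$, $\alpha_i=\frac12$ and $\beta_i=1$, so that $M=2$ and the modulus is $p^4$. By \cite{FOP}, $G_p-T_p=a(p)+p\,b(p)$, where $a(p)$ and $b(p)$ are the coefficients of the newforms of level $8$ and weights $6$ and $4$. For $p=5$ this is $-84$, while the truncated sum is congruent to $-84-2\cdot5^4$ modulo $5^5$. For $p=3$ it is $8$, while the sum is congruent to $35$ modulo $3^4$.

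Long \cite{L} also predicts the database labels of the newforms in Conjecture \ref{conj_Long}. Our newforms are specified by \eqref{exact}, and we have not matched them against those labels. In three of the six cases the character sum in \eqref{exact} is identified in \cite{LLT}. We also make no claim about the deeper ${}_6F_5$ supercongruences conjectured in \cite{L}, which reflect a further splitting of the motive.

\end{document}
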